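\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\oc}{\overline{c}}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}

\begin{document}
\begin{center}
{\bf\Large A short proof of the Harnack inequality for non-local in time subdiffusion equations in one space dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7em}

\begin{abstract}
Ryszewska and Zacher proved the Harnack inequality for globally positive local solutions of one-dimensional subdiffusion equations with a general memory kernel and a measurable coefficient. We give a short, self-contained proof of their theorem, based on Hardy's inequality and a single De Giorgi iteration. It needs neither the known weak Harnack inequality nor Moser iterations, logarithmic estimates or covering arguments. It also shows that two of the four assumptions on the kernel can be dropped.
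\end{abstract}

\section{Introduction and main results}
Since the work of Moser \cite{Mo}, the Harnack inequality has been one of the basic facts about parabolic equations with rough coefficients. For non-local equations the situation is more delicate, because values of the solution far from a cylinder act as a source inside it. In the case of spatial non-locality, Kassmann and Weidner \cite{KW} resolved this difficulty by showing that the tail term which obstructs the upper bound is itself controlled by the infimum of the solution.

This paper is concerned with non-locality in time. We study
\begin{equation}\label{eq}
\partial_t\big(k*(u-u_0)\big)-\big(A(t,x)u_x\big)_x=0,\quad t\in(0,T),\ x\in\Omega,
\end{equation}
where $\Omega\subset\R$ is a bounded open interval and $(k*v)(t)=\int_0^tk(t-\xi)v(\xi)\,d\xi$. The model kernel is $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$ with $\alpha\in(0,1)$, which gives a time derivative of order $\alpha$.

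For the model kernel and in any space dimension, Zacher obtained a weak Harnack inequality \cite{Zweak} and H\"older estimates \cite{Zhol}; see also \cite{ACV} for equations that are non-local in both variables. Kubica, Ryszewska and Zacher extended these results to derivatives of distributed order \cite{KRZ1} and to general kernels \cite{KRZ2}. The full Harnack inequality holds in the absence of a space variable \cite{Z0d}, but it fails in dimensions two and higher \cite{DKSZ}. The remaining case, dimension one, was settled by Ryszewska and Zacher \cite{RZ}.

The proof in \cite{RZ} takes as its input the weak Harnack inequality of \cite{KRZ2}, which rests on two Moser iterations, logarithmic estimates and a lemma of Bombieri and Giusti. That inequality is first strengthened by a history term, following the strategy of \cite{KW}. It is then combined with a chain of three estimates for subsolutions, one of which requires a further Moser iteration in mixed norms. Our aim is to replace this entire argument, including its input, by a direct one. We use only elementary facts about Sobolev functions on an interval.

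The kernel is subject to the first two assumptions of \cite{RZ}.\vspace{0.2cm}

{\em 1. There is a kernel $l$ such that}
\begin{equation}\label{K0}
\begin{gathered}
k,l\in L_{1,loc}(\R_+)\cap C^1((0,\infty))\ \text{ are nonnegative and nonincreasing},\\
k\text{ is convex},\qquad k*l=1.
\end{gathered}\tag{K0}
\end{equation}

{\em 2. There are $p_0>1$, $t_K>0$ and $\oc>1$ such that}
\begin{equation}\label{K1}
\frac1t\int_0^tl(\xi)^{p_0}\,d\xi\le\oc\,l(t)^{p_0},\quad 0<t\le t_K.\tag{K1}
\end{equation}
On the data we assume:
\begin{itemize}
\item[{\bf(H)}] $A$ is measurable, $0<\nu\le A\le\Lambda$ a.e.\ in $(0,T)\times\Omega$, and $u_0\in L_2(\Omega)$.
\end{itemize}
By a {\em weak solution} in a cylinder $(0,T')\times B$ we mean a function $u\in L_2((0,T');H^1_2(B))$ that satisfies \eqref{eq} there in the sense of distributions. Every weak solution in the sense of \cite{RZ} has this property.

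The cylinders are those of \cite{KRZ2,RZ}. Put $L(t)=\int_0^tl(\xi)\,d\xi$ and $r_0=L(\infty)^{1/2}\in(0,\infty]$. For $r\in(0,r_0)$ let $\Phi(r)$ be the unique number with $L(\Phi(r))=r^2$, and set
\begin{align*}
Q_-&=\big(t_0,\,t_0+\delta\tau\Phi(r)\big)\times B(x_0,\delta r),\\
Q_+&=\big(t_0+(2-\delta)\tau\Phi(r),\,t_0+2\tau\Phi(r)\big)\times B(x_0,\delta r),
\end{align*}
where $B(x_0,r)=(x_0-r,x_0+r)$.

\begin{theorem}\label{main}
Assume {\rm(H)}, \eqref{K0} and \eqref{K1}, and define
\[
r^*=L(t_K)^{1/2}\in(0,r_0),\qquad \tau^*=\tfrac13\min\big\{\tfrac12,\,(72\,\oc\,\Lambda)^{-\oc}\big\}.
\]
Let $\tau\in(0,\tau^*)$, $\delta\in(0,1)$, $r\in(0,r^*]$ and $B(x_0,r)\subset\Omega$, and suppose that $t_0-\delta\tau\Phi(r)\ge0$ and $t_0+2\tau\Phi(r)\le T$. If $u\ge0$ is a weak solution of \eqref{eq} in $(0,t_0+2\tau\Phi(r))\times B(x_0,r)$ and $u_0\ge0$ in $B(x_0,r)$, then
\[
\esup_{Q_-}u\le C\,\einf_{Q_+}u,\qquad C=C(\nu,\Lambda,\delta,\tau,\oc).
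\]
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{RZ}. In particular it covers all examples listed there, such as fractional derivatives with exponential weight and derivatives of distributed order. The conditions (K2) and (K3) of \cite{RZ}, which bound $-\dot k$ from below and from above, are not needed.
\end{remark}

The idea is to compare both sides of the Harnack inequality with one number,
\[
m=\einf_t\,\max_x\,u(t,x),
\]
where $t$ runs over late times and $x$ over an interior interval. The main step is to test the equation with $\psi^2u^{\beta-1}$, where $\psi$ is the distance to the end points of that interval. If $\beta>0$ is small, Hardy's inequality absorbs the error caused by $\psi$. What remains is a closed scalar inequality for $\int\psi^2u^\beta\,dx$, and it bounds a small power of $u$, as well as the history term, by $m$. One De Giorgi lemma then yields $u\le Cm$ on $Q_-$. The same lemma yields $u\ge m/C$ on $Q_+$, since at almost every late time $u$ reaches the level $m$ somewhere.

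Several ingredients are borrowed. From \cite{RZ} we take the treatment of the history as a source, and the observation that a negative power of $u$ as test function, together with $H^1_2\hookrightarrow L_\infty$, controls the $L_1$-norm of this source. The convexity inequality for $\partial_t(k*\cdot)$ and the device of convolving energy inequalities with $l$ are taken from \cite{Zbdd,Zweak}. Scalar inequalities like the one in Lemma \ref{scalar}(a) occur in the logarithmic estimates of \cite{Zweak,KRZ2}, and most of Lemma \ref{kernels} has a counterpart in \cite[Section 2]{KRZ2}. The iteration over levels and the choice of a thin dyadic layer are De Giorgi's \cite{DG}; for related one-dimensional arguments see \cite{DGV}. Lowering an exponent by absorption is standard, cf.\ \cite[Chapter V]{Gia}. What we add is the use of Hardy's inequality and the comparison with $m$, which together make the weak Harnack inequality unnecessary.

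Section 2 contains the rescaling and four elementary lemmas. The estimate for a small power is proved in Section 3 and the De Giorgi lemma in Section 4. In Section 5 we deduce Theorem \ref{main}.

\section{Preliminaries}
\subsection{Scaling and properties of the kernels}
By H\"older's inequality, \eqref{K1} implies
\begin{equation}\label{K1p}
L(t)\le\oc\,t\,l(t),\quad 0<t\le t_K.
\end{equation}
This is the only way in which \eqref{K1} will be used. It gives $l(t_K)>0$, and so $r^*<r_0$.

The equation has no scaling invariance, but the class of equations does. Replace $u$ by $u(\Phi(r)t,x_0+rx)$, transform $A$ and $u_0$ in the same way, and replace the kernels by
\[
r^2k(\Phi(r)t)\quad\text{and}\quad r^{-2}\Phi(r)\,l(\Phi(r)t).
\]
This preserves \eqref{eq}, \eqref{K0} and the constants $\nu,\Lambda,\oc$. Since $\Phi(r)\le t_K$, we may assume from now on that
\[
x_0=0,\quad r=\Phi(r)=L(1)=1,\quad T=t_0+2\tau,\quad\text{and \eqref{K1p} holds for }0<t\le1.
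\]
We write $B_R=(-R,R)$ and $\gamma=1/\oc\in(0,1)$. The letters $C,c$ stand for positive constants depending only on $\nu,\Lambda,\delta,\tau,\oc$.

\begin{lemma}\label{kernels}
For $0<t\le1$ we have
\[
L(t)\le t^\gamma,\qquad k(t)\le\frac1t,\qquad \int_0^1k(\xi)\,d\xi\le\oc.
\]
Moreover, $\tilde l:=l-9\Lambda\,l*l\ge\gamma/2$ on $(0,3\tau^*]$.
\end{lemma}
\begin{proof}
By \eqref{K1p}, $t^{-\gamma}L(t)$ is nondecreasing on $(0,1]$ and $l(t)\ge l(1)\ge\gamma$. The first fact gives $L(t)\le t^\gamma$. Since $L$ is concave, $L(t)\ge t$. From $k*l=1$ and monotonicity we get $k(t)L(t)\le1$ and $l(1)\int_0^1k\,d\xi\le1$, which proves the two bounds for $k$. Finally, $l(t/2)\le2L(t)/t\le2\oc\,l(t)$, so that
\[
(l*l)(t)=2\int_0^{t/2}l(t-\xi)l(\xi)\,d\xi\le2\,l(t/2)L(t)\le4\oc\,t^\gamma l(t).
\]
For $t\le3\tau^*$ this yields $\tilde l(t)\ge l(t)/2\ge\gamma/2$.
\end{proof}

\subsection{Two scalar inequalities}
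A function given on a time interval $(a,b)$ is extended by zero to $t\le a$. Thus $(k*E)(t)=\int_a^tk(t-\xi)E(\xi)\,d\xi$. Differential inequalities are meant in the sense of distributions.

Suppose that $V,g\in L_1((a,b))$ and that $\dot V\le g$ on the whole half-line $(-\infty,b)$. Then $\ddt(\kappa*V)\le\kappa*g$ for every nonnegative $\kappa\in L_1((0,b-a))$. Indeed, for $\kappa\in C_0^\infty((0,b-a))$ one tests with $\kappa(t-\cdot)$, and the general case follows by approximation. We refer to this as convolving the inequality with $\kappa$.

\begin{lemma}\label{scalar}
Let $0<b-a\le3\tau^*$. Let $E,G,g$ be nonnegative functions with $E\in L_1((a,b))$ and $G,g\in L_1((a',b))$ for every $a'\in(a,b)$.
\begin{itemize}
\item[\rm(a)] If $\ddt(k*E)+9\Lambda E\ge g$ on $(a,b)$, then $E(t)\ge\frac\gamma2\int_a^tg\,d\xi$ for a.a.\ $t\in(a,b)$.
\item[\rm(b)] If $\ddt(k*E)+G\le g$ on $(a,b)$ and $0<d<b-a$, then for every measurable $J\subset(a+d,b)$
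\[
\int_{a+d}^bG\,dt\le I,\quad \int_JE\,dt\le|J|^\gamma I,\quad\text{where } I=\int_{a+d/2}^bg\,dt+\frac{3\oc}{d}\int_a^bE\,dt.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Put $V=k*E\ge0$, so that $\ddt(l*V)=E$. Let $\vf:\R\to[0,1]$ be smooth, nondecreasing and zero in a neighbourhood of $(-\infty,a]$.

(a) Since $\dot\vf V\ge0$, we have $\ddt(\vf V)+9\Lambda E\ge\vf g$ on $(-\infty,b)$. We convolve with $\tilde l\ge\gamma/2$ and let $\vf$ increase to $1$ on $(a,b)$. This gives
\[
\frac\gamma2\,(1*g)\le\ddt(\tilde l*V)+9\Lambda\,\tilde l*E=E-(9\Lambda)^2\,l*l*E\le E.
\]

(b) Choose $\vf=0$ up to $a+d/2$, $\vf=1$ from $a+d$ on, and $\dot\vf\le3/d$. Then
\begin{equation}\label{cut}
\ddt(\vf V)+\vf G\le\tilde g:=\vf g+\dot\vf V\quad\text{on }(-\infty,b),
\end{equation}
and $\int_a^b\tilde g\,dt\le I$ because $\int_a^bV\,dt\le\oc\int_a^bE\,dt$. Convolving \eqref{cut} with $1$ gives the bound for $G$.

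The function $(1-\vf)V$ is nonnegative and vanishes after $a+d$. As $l$ is nonincreasing, so is $l*((1-\vf)V)$ on $(a+d,b)$. Convolving \eqref{cut} with $l$, we therefore find
\[
E=\ddt(l*V)\le\ddt\big(l*(\vf V)\big)\le l*\tilde g\quad\text{on }(a+d,b).
\]
Again by monotonicity, the integral of $l$ over a set of measure at most $|J|$ is at most $L(|J|)\le|J|^\gamma$. Fubini's theorem now gives the bound for $E$.
\end{proof}

\subsection{Time-shifts and the convexity inequality}
For $s\ge0$ and $t>s$ we write
\[
\D_sv(t)=\partial_t\int_s^tk(t-\xi)v(\xi)\,d\xi.
\]

\begin{lemma}\label{shift}
Let $u$ be the solution from Theorem \ref{main} and $s\in(0,T)$. Then
\[
\D_su-(Au_x)_x=f_s:=k(t)u_0(x)+\int_0^s[-\dot k(t-\xi)]\,u(\xi,x)\,d\xi\quad\text{in }(s,T)\times B_1.
\]
The function $f_s$ is nonnegative, nonincreasing in $t$, and square integrable away from $t=s$.
\end{lemma}
\begin{proof}
Split the integral $k*u$ at $\xi=s$ and differentiate the part over $(0,s)$. The properties of $f_s$ hold because $u$ and $u_0$ are nonnegative and square integrable, while $k$ and $-\dot k$ are nonnegative and nonincreasing.
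\end{proof}

The next lemma justifies our two test functions. We mollify the solution rather than the kernel, so that no Yosida approximation is required.

\begin{lemma}\label{convex}
Let $(a,b)\times B_R\subset(0,T)\times B_1$, and let $v\in L_2((a,b);H^1_2(B_R))$ satisfy $\D_av-(Av_x)_x=f$ in this cylinder, with $f$ square integrable away from $t=a$. Let $H\in C^1(\R)$ be convex, with $H(0)=0$ and $H'$ Lipschitz, and let $\psi$ be Lipschitz with $\psi(\pm R)=0$. Then, on $(a,b)$,
\[
\ddt\Big(k*\int_{B_R}\psi^2H(v)\,dx\Big)+\int_{B_R}Av_x\big(\psi^2H'(v)\big)_x\,dx\le\int_{B_R}\psi^2H'(v)f\,dx.
\]
\end{lemma}
\begin{proof}
For $y\in C^1([a,b))$ with $y(a)=0$, an integration by parts shows that
\[
\D_ay(t)=k(t-a)y(t)+\int_0^{t-a}[-\dot k(\xi)]\big(y(t)-y(t-\xi)\big)\,d\xi.
\]
We apply this formula to $y$ and to $H(y)$. Since $H'(y_1)(y_1-y_2)\ge H(y_1)-H(y_2)$ and $H(0)=0$, we obtain
\begin{equation}\label{pointwise}
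H'(y)\,\D_ay\ge\D_a\big(H(y)\big).
\end{equation}
Let $\varrho_n\in C_0^\infty((0,1/n))$ be nonnegative with integral one, and put $v_n=\varrho_n*v$. Then $v_n$ is smooth in $t$ with values in $H^1_2(B_R)$, it vanishes at $t=a$, and
\[
\D_av_n-\big(\varrho_n*(Av_x)\big)_x=\varrho_n*f\quad\text{for }t>a+1/n.
\]
Testing with $\psi^2H'(v_n)$ at a fixed time and using \eqref{pointwise}, we get the assertion with $v_n$, $\varrho_n*(Av_x)$ and $\varrho_n*f$ in place of $v$, $Av_x$ and $f$.

Now let $n\to\infty$. We have $H(v_n)\to H(v)$ in $L_1$. The functions $H'(v_n)$ tend to $H'(v)$ in $L_2$ and are bounded in $L_2((a,b);H^1_2(B_R))$, so they converge weakly in that space. The terms $\varrho_n*(Av_x)$ and $\varrho_n*f$ converge strongly in $L_2$ away from $t=a$. Hence the inequality passes to the limit.
\end{proof}

\section{An estimate for a small power and for the history term}
We first fix the geometry. For a cylinder $Z=(a,b)\times B_R$ and $0\le d<\min\{R,b-a\}$ let
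\[
Z_d=(a+d,b)\times B_{R-d}.
\]
Put $d_0=\delta(1-\delta)\tau/3$, $t_1=t_0-d_0>0$, $t_2=t_0+\tau$, and
\[
Z^-=(t_1,t_2)\times B_{1-2d_0},\qquad Z^+=(t_2,T)\times B_1.
\]
Then
\begin{equation}\label{geometry}
Q_-\subset Z^-_{d_0},\qquad Q_+\subset Z^+_{2d_0},\qquad T-t_1\le3\tau^*\le\tfrac12.
\end{equation}
For a.a.\ $t$ the function $u(t,\cdot)$ is continuous on $[-1,1]$, so we may define
\[
m=\einf_{t_2<t<T}\ \max_{|x|\le1-d_0}u(t,x)<\infty,\qquad M(t)=\max_{|x|\le1-2d_0}u(t,x).
\]
We also set $F_s(t)=\int_{B_{1-2d_0}}f_s(t,x)\,dx$ and
\[
\beta=\frac{\nu}{\nu+5\Lambda},\qquad p=\frac1\beta\ge6.
\]

\begin{theorem}\label{power}
There is a constant $C_0=C_0(\nu,\Lambda,\delta,\tau,\oc)$ such that
\[
\int_{t_1}^{t_2}M(t)^\beta\,dt\le C_0m^\beta,\qquad F_s(t)\le C_0\,m\,(t-s)^{-p}\quad\text{for }t_1\le s<t<t_2.
\]
\end{theorem}
\begin{proof}
Let $\rho=1-d_0\in[\frac12,1]$ and $\psi(x)=\rho-|x|$, and write $\|\cdot\|$ for the norm of $L_2(B_\rho)$. For $z\in H^1_2(B_\rho)$ we have
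\[
0=\int_{B_\rho}(x\psi z^2)_x\,dx=\int_{B_\rho}\big((2\psi-\rho)z^2+2x\psi zz_x\big)\,dx.
\]
Hence $\rho\|z\|^2\le2\|z\|\,\|\psi z\|+2\rho\|z\|\,\|\psi z_x\|$, and we arrive at Hardy's inequality $\|z\|\le4\|\psi z\|+2\|\psi z_x\|$. Consequently,
\begin{equation}\label{hardy}
\|z\|\,\|\psi z_x\|\le2\|\psi z\|^2+4\|\psi z_x\|^2.
\end{equation}

Fix $s\in[t_1,t_2)$ and $\ve>0$, and set
\[
U=u+\ve,\qquad z=U^{\beta/2},\qquad E(t)=\|\psi z(t,\cdot)\|^2,\quad t\in(s,T).
\]
We apply Lemma \ref{convex} in $(s,T)\times B_\rho$ to the equation of Lemma \ref{shift}. We take $H(y)=\ve^\beta-(y+\ve)^\beta$ for $y\ge0$, continued linearly for $y<0$. The constant $\ve^\beta$ produces a term of favourable sign, which we drop. This leaves
\begin{align*}
\ddt(k*E)&\ge-\beta\int_{B_\rho}Au_x\big(\psi^2U^{\beta-1}\big)_x\,dx+\beta\int_{B_\rho}\psi^2U^{\beta-1}f_s\,dx\\
&=\int_{B_\rho}A\Big(\frac{4(1-\beta)}{\beta}\,\psi^2z_x^2-4\psi\psi_xzz_x\Big)dx+\beta\int_{B_\rho}\psi^2U^{\beta-1}f_s\,dx.
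\end{align*}
We have chosen $\beta$ so that $4\nu(1-\beta)/\beta=20\Lambda$. Since $|\psi_x|=1$, \eqref{hardy} shows that the first integral in the last line is at least
\[
20\Lambda\|\psi z_x\|^2-4\Lambda\|z\|\,\|\psi z_x\|\ge4\Lambda\|\psi z_x\|^2-8\Lambda E.
\]
Therefore
\begin{equation}\label{closed}
\ddt(k*E)+9\Lambda E\ge g:=\Lambda\big(\|\psi z\|^2+\|\psi z_x\|^2\big)+\beta\int_{B_\rho}\psi^2U^{\beta-1}f_s\,dx.
\end{equation}

On $B_{1-2d_0}$ we have $\psi\ge d_0$ and $U\le M+\ve$. The embedding $H^1_2\hookrightarrow L_\infty$ on this interval gives
\[
g\ge c\big((M+\ve)^\beta+(M+\ve)^{\beta-1}F_s\big)\ge c\max\{M,F_s\}^\beta.
\]
For the last step, note that $(M+\ve)^{\beta-1}F_s\ge F_s^\beta$ whenever $F_s\ge M+\ve$. Lemma \ref{scalar}(a) now shows that for a.a.\ $t\in(t_2,T)$
\[
\int_s^{t_2}\max\{M,F_s\}^\beta\,d\xi\le CE(t)\le C\Big(\max_{|x|\le\rho}u(t,x)+\ve\Big)^\beta.
\]
We take the essential infimum over $t$ and let $\ve\to0$ to obtain
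\[
\int_s^{t_2}\max\{M,F_s\}^\beta\,d\xi\le Cm^\beta.
\]
The choice $s=t_1$ gives the first claim. Since $F_s$ is nonincreasing, we also get $(t-s)F_s(t)^\beta\le Cm^\beta$ for $s<t<t_2$, which is the second.
\end{proof}

\begin{remark}
The bound for $F_s$ holds for every starting time $s$, with the same constant. For this reason we never have to compare values of $\dot k$ at different points, which is the purpose of (K3) in \cite{RZ}.
\end{remark}

\section{Estimates for subsolutions}
Let $Z=(a,b)\times B_R\subset(t_1,T)\times B_1$. We denote by $\cS(Z)$ the set of all $v\in L_2((a,b);H^1_2(B_R))$ with the following property. For every $s\in[a,b)$, the distribution $f=\D_sv-(Av_x)_x$ on $(s,b)\times B_R$ is a function, square integrable away from $t=s$, and its positive part satisfies
\[
\int_{B_R}f_+(t,x)\,dx\le(t-s)^{-p}\quad\text{for a.a.\ }t\in(s,b).
\]
If $v\in\cS(Z)$, then clearly $v\in\cS(Z_d)$. We measure the size of $v$ by
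\[
\cN(v,Z)=\int_a^b\max_{|x|\le R}v_+(t,x)^2\,dt,
\]
which is finite because $H^1_2\hookrightarrow L_\infty$.

\begin{lemma}\label{energy}
Let $v\in\cS(Z)$, $\lambda\ge0$ and $0<d<\min\{R,b-a\}$. Put $w=(v-\lambda)_+$, let $J$ be the set of $t\in(a,b)$ with $w(t,\cdot)\not\equiv0$, and let $\cE=\cN(w,Z)+|J|$. Then
\[
\int_{Z_d}w_x^2\,dx\,dt\le Cd^{-p}\cE,\qquad \cN(w,Z_d)\le Cd^{-p}|J|^{\gamma/2}\cE.
\]
\end{lemma}
\begin{proof}
Let $\psi(x)=\min\{1,(R-|x|)/d\}$ and
\[
W(t)=\max_{|x|\le R}w,\qquad E(t)=\int_{B_R}(\psi w)^2\,dx,\qquad G(t)=\int_{B_R}\big((\psi w)_x\big)^2\,dx.
\]
We use Lemma \ref{convex} with $H(y)=(y-\lambda)_+^2$. Since $v_x(\psi^2w)_x=((\psi w)_x)^2-\psi_x^2w^2$, it gives
\[
\ddt(k*E)+2\nu G\le4\Lambda d^{-2}W^2+2(t-a)^{-p}W.
\]
For $t>a+d/2$ the right-hand side is at most $Cd^{-p}(W^2+\chi_J)$. Moreover, $E\le2W^2$, and $E$ vanishes outside $J$. Lemma \ref{scalar}(b) therefore yields
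\[
\int_{a+d}^bG\,dt\le Cd^{-p}\cE,\qquad\int_{a+d}^bE\,dt\le Cd^{-p}|J|^\gamma\cE.
\]
As $\psi=1$ on $B_{R-d}$, the first claim follows. The second follows from $\max_x(\psi w)^2\le2E^{1/2}G^{1/2}$ and the Cauchy--Schwarz inequality in $t$.
\end{proof}

\begin{theorem}\label{DG}
Let $q=2p/\gamma$. There is $\ve_0=\ve_0(\nu,\Lambda,\delta,\tau,\oc)>0$ such that, for $v\in\cS(Z)$ and $0<d<\min\{R,b-a\}$,
\[
\cN(v,Z)\le\ve_0d^{\,q}\quad\Longrightarrow\quad v\le\tfrac12\ \text{ a.e.\ in }Z_d.
\]
\end{theorem}
\begin{proof}
For $j\ge0$ put $\theta_j=1-2^{-j}$ and $Y_j=\cN(v-\theta_j/2,\,Z_{\theta_jd})$. We apply Lemma \ref{energy} in $Z_{\theta_jd}$, with $\lambda=\theta_{j+1}/2$ and with $2^{-j-1}d$ in place of $d$. Consecutive levels differ by $2^{-j-2}$, so Chebyshev's inequality gives $|J|\le4^{j+2}Y_j$, and hence $\cE\le2\cdot4^{j+2}Y_j$. With $\mu=2^{p+3}$ we obtain
\[
Y_{j+1}\le C_1d^{-p}\mu^jY_j^{1+\gamma/2}.
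\]
Define $\ve_0$ by $C_1\ve_0^{\gamma/2}=\mu^{-2/\gamma}$. If $Y_0\le\ve_0d^{\,q}$, induction shows that $Y_j\le\mu^{-2j/\gamma}Y_0$ for all $j$. Thus $\cN(v-\frac12,Z_d)\le\lim_jY_j=0$.
\end{proof}

\section{Proof of the Harnack inequality}
If $m=0$, then $u=0$ a.e.\ in $Q_-$ by Theorem \ref{power}, and there is nothing to prove. Otherwise we divide $u$ and $u_0$ by $m$ and assume that $m=1$. In view of \eqref{geometry}, it suffices to show that $u\le C$ a.e.\ in $Z^-_{d_0}$ and $u\ge c$ a.e.\ in $Z^+_{2d_0}$.

\medskip\noindent{\em The upper bound.} Let $S(d)=\esup_{Z^-_d}u$. By Lemma \ref{shift} and Theorem \ref{power}, $u/K\in\cS(Z^-)$ for every $K\ge C_0$. Let $e\ge0$ and $d>0$ with $e+d\le d_0$. We apply Theorem \ref{DG} in $Z^-_e$ to $u/K$, where $K=C_0+(\ve_0d^{\,q})^{-1/2}\cN(u,Z^-_e)^{1/2}$. The result is
\begin{equation}\label{sup}
S(e+d)\le C+Cd^{-q/2}\cN(u,Z^-_e)^{1/2}.
\end{equation}
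The case $e=0$ shows that
\[
\Theta:=\sup_{0<d\le d_0}d^{\,pq}S(d)
\]
is finite. By Theorem \ref{power},
\[
\cN(u,Z^-_{d/2})\le S(d/2)^{2-\beta}\int_{t_1}^{t_2}M^\beta\,dt\le C_0\,S(d/2)^{2-\beta}.
\]
We insert this in \eqref{sup}, used with $d/2$ in place of both $e$ and $d$. Since $p\beta=1$, we get for $0<d\le d_0$
\[
d^{\,pq}S(d)\le C+C\big(d^{\,pq}S(d/2)\big)^{1-\beta/2}\le C+C\,\Theta^{1-\beta/2}.
\]
Taking the supremum over $d$, we conclude that $\Theta\le C$. In particular, $S(d_0)\le C$.

\medskip\noindent{\em The lower bound.} For $\lambda>0$ let $v^\lambda=1-u/\lambda$. By Lemmas \ref{shift} and \ref{kernels},
\[
\D_sv^\lambda-(Av^\lambda_x)_x=k(t-s)-\frac{f_s}{\lambda}\le\frac1{t-s}.
\]
Since $t-s\le\frac12$ and $p\ge2$, we have $2/(t-s)\le(t-s)^{-p}$, and so $v^\lambda\in\cS(Z^+)$. Because $v^\lambda\le1$, Lemma \ref{energy} at level zero gives
\begin{equation}\label{grad}
\int_{Z^+_{d_0}\cap\{u<\lambda\}}u_x^2\,dx\,dt\le C\lambda^2\quad\text{for all }\lambda>0.
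\end{equation}
Now let $\lambda\le\frac12$ and put
\[
J_\lambda=\Big\{t\in(t_2+d_0,T):\min_{|x|\le1-d_0}u(t,x)<\lambda\Big\},\qquad
\Gamma_\lambda=Z^+_{d_0}\cap\{\lambda<u<2\lambda\}.
\]
For a.a.\ $t\in J_\lambda$, the function $u(t,\cdot)$ takes on $[-1+d_0,1-d_0]$ a value below $\lambda$. By the definition of $m$, it also takes there a value of at least $1\ge2\lambda$. Hence the integral of $|u_x(t,\cdot)|$ over the $t$-section of $\Gamma_\lambda$ is at least $\lambda$. Integrating over $J_\lambda$ and using \eqref{grad} with $2\lambda$, we find
\[
\cN(v^\lambda,Z^+_{d_0})\le|J_\lambda|\le\frac1\lambda\int_{\Gamma_\lambda}|u_x|\,dx\,dt\le C_2\,|\Gamma_\lambda|^{1/2},
\]
with $C_2$ independent of $\lambda$.

Let $n$ be the least positive integer with $C_2n^{-1/2}\le\ve_0d_0^{\,q}$. The sets $\Gamma_\lambda$ with $\lambda=2^{-1},\dots,2^{-n}$ are disjoint, and $|Z^+|\le1$. So $|\Gamma_\lambda|\le1/n$ for one of these $\lambda$. For this $\lambda$, Theorem \ref{DG}, applied in $Z^+_{d_0}$ with $d=d_0$, gives $v^\lambda\le\frac12$ a.e.\ in $Z^+_{2d_0}$. This means that
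\[
u\ge\lambda/2\ge2^{-n-1}\quad\text{a.e.\ in }Z^+_{2d_0}.
\]
Since $n$ depends only on $\nu,\Lambda,\delta,\tau,\oc$, the proof of Theorem \ref{main} is complete.\qed

\begin{remark}
The derivation of \eqref{closed} works in any dimension, with different constants. Dimension one is used afterwards, whenever the maximum or the oscillation of a function of $x$ is estimated by its $H^1_2$-norm. In particular, this is what allows a history term that is only bounded in $L_1$ with respect to $x$ to enter Lemma \ref{energy}. By \cite{DKSZ}, the restriction on the dimension cannot be removed.
\end{remark}

\begin{thebibliography}{99}
{\footnotesize
\bibitem{ACV} M. Allen, L. Caffarelli, A. Vasseur, A parabolic problem with a fractional time derivative, Arch. Ration. Mech. Anal. 221 (2016), 603--630.
\bibitem{DG} E. De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) 3 (1957), 25--43.
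\bibitem{DKSZ} D. Dier, J. Kemppainen, J. Siljander, R. Zacher, On the parabolic Harnack inequality for non-local diffusion equations, Math. Z. 295 (2020), 1751--1769.
\bibitem{DGV} F. G. D\"uzg\"un, U. Gianazza, V. Vespri, 1-dimensional Harnack estimates, arXiv:1503.07448.
\bibitem{Gia} M. Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems, Princeton University Press, 1983.
\bibitem{KW} M. Kassmann, M. Weidner, The parabolic Harnack inequality for nonlocal equations, Duke Math. J. 173 (2024), 3413--3451.
\bibitem{KRZ1} A. Kubica, K. Ryszewska, R. Zacher, H\"older continuity of weak solutions to evolution equations with distributed order fractional time derivative, arXiv:2305.15034.
\bibitem{KRZ2} A. Kubica, K. Ryszewska, R. Zacher, H\"older regularity for nonlocal in time subdiffusion equations with general kernel, arXiv:2409.04841.
\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations, Comm. Pure Appl. Math. 17 (1964), 101--134.
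\bibitem{RZ} K. Ryszewska, R. Zacher, On the Harnack inequality for time-fractional and more general non-local in time subdiffusion equations, arXiv:2510.17992.
\bibitem{Zbdd} R. Zacher, Boundedness of weak solutions to evolutionary partial integro-differential equations with discontinuous coefficients, J. Math. Anal. Appl. 348 (2008), 137--149.
\bibitem{Z0d} R. Zacher, The Harnack inequality for the Riemann-Liouville fractional derivation operator, Math. Inequal. Appl. 14 (2011), 35--43.
\bibitem{Zweak} R. Zacher, A weak Harnack inequality for fractional evolution equations with discontinuous coefficients, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013), 903--940.
\bibitem{Zhol} R. Zacher, A De Giorgi--Nash type theorem for time fractional diffusion equations, Math. Ann. 356 (2013), 99--146.

}
\end{thebibliography}
\end{document}
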